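\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\bigskip}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\epsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Adiabatic evolution of quantum resonances: the critical time scale, and a decay law on all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider resonances that arise from embedded eigenvalues of a Hamiltonian varying on a time scale $\tau$, when a perturbation of strength $g$ is added. Their lifetime is at least of order $g^{-2}$, while the adiabatic theorem of Abou Salem and Fr\"ohlich requires $\tau\ll g^{-1}$. We first determine the exact range of that theorem. Under its hypotheses the state follows the metastable state for $1\ll\tau\ll g^{-4/3}$, and at $\tau\sim g^{-4/3}$ it may leave it completely. We then assume Mourre's inequality with a time-independent conjugate operator, and a condition which prevents emitted waves from returning. Both are standard properties of $N$-body Schr\"odinger operators. In this case the survival amplitudes are given by an instantaneous nonselfadjoint matrix for \emph{every} large $\tau$, with the optimal error $O(g^2+\tau^{-2})$. Degeneracies, crossings and vanishing decay rates are allowed. An example shows that the no-return condition cannot be omitted.
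\end{abstract}

\section{Introduction}

An autoionizing atom, or an emitter coupled to a continuum, may be exposed to fields that change slowly while it decays. One expects such a system to stay in its instantaneous metastable state and to lose probability at the instantaneous decay rate. We examine this expectation for Hamiltonians
\[
H_g(s)=H_0(s)+gV(s),\qquad s=t/\tau\in[0,1],
\]
where $H_0(s)$ has an embedded eigenvalue. For fixed $s$ the decay law is well understood (see for example \cite{Or,CGH,JN}), and the lifetime is at least of order $g^{-2}$.

Abou Salem and Fr\"ohlich \cite{ASF} proved adiabatic theorems for three kinds of resonances, all on time scales short compared with the lifetime. Their general result, \cite[Theorem 4.1]{ASF}, contains an error $O(g\tau)$. The theorem of Elgart and Hagedorn \cite{EH} on nearly spectral projections contains the same term when it is applied to the unperturbed eigenprojection. Longer times have been reached in particular settings. Time scales comparable to the lifetime are treated in \cite{DS,Pe}, and one-dimensional shape resonances in \cite{FMN,HMS}. Closest to our Section 3 is the work of Joye and Merkli \cite{JM} on the Wigner--Weisskopf model. There the continuum does not depend on time, the levels are simple, and the error in the decay law is $O(\tau^{-1}+g^2+g^4\tau)$.

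Our first result keeps the setting of \cite[Theorem 4.1]{ASF} and replaces $g\tau$ by $g\tau^{3/4}$ (Theorem \ref{general}). The exponent is optimal. We construct an isospectral family, affine in $s$, whose metastable state performs Rabi oscillations at $\tau\sim g^{-4/3}$ (Theorem \ref{rabi}). Hence the instantaneous decay law does not imply an adiabatic theorem up to the lifetime.

Our second result removes every upper bound on $\tau$ (Theorem \ref{main}). We assume smoothness, Mourre's inequality at the resonance energy with one conjugate operator for all $s$, and a weak form of that inequality at the other energies. The survival amplitudes are then determined up to $O(g^2+\tau^{-2})$, with no relation between $g$ and $\tau$ and no lower bound on the decay rates. The main difficulty is that a time-dependent continuum changes the energy of the emitted waves and carries them to thresholds, where Mourre's inequality fails. We overcome it by a local decay estimate for the time-dependent dynamics (Proposition \ref{decay}). Without the weak inequality the theorem holds on $s$-intervals of a fixed small length, and an echo can destroy it on longer ones.

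Throughout, $g\ge0$ is small, $\tau\ge1$, $\eps=1/\tau$ and $\jb x=(1+x^2)^{1/2}$. A dot denotes $\partial_s$. Constants are independent of $g$, $\tau$ and $s$.

\section{General resonances}

In this section we find the range of time scales on which the instantaneous decay law implies an adiabatic theorem.

\subsection{Adiabatic evolution for $\tau\ll g^{-4/3}$}

Our assumptions, for $s\in[0,1]$, are as follows.

\begin{itemize}
\item[(A1)] The operators $H_0(s)$ are selfadjoint on a common domain $\D\subset\cH$, which carries a graph norm, and $V(s)$ is symmetric on $\D$. Both are Lipschitz in $s$ as bounded operators from $\D$ to $\cH$.
\item[(A2)] There is a unit vector $\phi(s)$ with $H_0(s)\phi(s)=\lambda_0(s)\phi(s)$. The projection $P_0=|\phi\rangle\langle\phi|$ is $C^1$, and $\lambda_0(s)$ is simple for almost every $s$.
\item[(A3)] Put $\lambda_1=\lambda_0+g\langle\phi,V\phi\rangle$. There is $\lambda_g(s)=\lambda_1(s)+O(g^2)$ with $\Im\lambda_g(s)\le0$ and
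\[
|\langle\phi(s),e^{-itH_g(s)}\phi(s)\rangle-e^{-it\lambda_g(s)}|\le Cg^2,\qquad t\ge0 .
\]
\end{itemize}

These are the parts of assumptions (D1)--(D4) of \cite{ASF} that we use, with bounds understood uniformly in $s$.\footnote{The decay law in (D4) contains an energy cutoff, equal to one near $\lambda_0$. Removing it costs $O(g^2)$, because $\|(H_g-\lambda_0)\phi\|=O(g)$. If $P_0$ is continuous and piecewise $C^1$, one applies the theorem on each piece.} By (A1), the equation $i\partial_sU_\tau(s,s')=\tau H_g(s)U_\tau(s,s')$ defines a unitary propagator \cite{SG}. We choose the phase so that $\langle\phi,\dot\phi\rangle=0$, and set
\begin{gather*}
Q_0=1-P_0,\qquad v=Q_0V\phi,\qquad w=gv-i\eps\dot\phi,\\
X_g=H_g-\lambda_1,\qquad X_0=H_0-\lambda_0,\qquad S=(1+\tau X_0^2)^{-1/2}.
\end{gather*}
Let $\omega$ be the modulus of continuity of $\dot\phi$, and let
\[
r(\tau)=\tau^{-1/2}+\omega(\tau^{-1/2})+\int_0^1\|S(s)\dot\phi(s)\|\,ds .
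\]
This quantity is independent of $g$. As in the gapless adiabatic theorem \cite{AE,Te}, it tends to zero as $\tau\to\infty$, because $\dot\phi(s)\perp\ker X_0(s)$ for almost every $s$.

\begin{theorem}[Adiabatic theorem for general resonances]\label{general}
Assume (A1)--(A3). Then, for small $g$ and all $\tau\ge1$,
\begin{equation}\label{gen}
\sup_{s\in[0,1]}\big\|U_\tau(s,0)\phi(0)-e^{-i\tau\int_0^s\lambda_1}\phi(s)\big\|\le C\big(g\tau^{3/4}+r(\tau)\big).
\end{equation}
\end{theorem}

\begin{proof}
Fix $s$. Since $X_g\phi=gv$, assumption (A3) gives
\[
g^2\Big\|\int_0^te^{-it'X_g}v\,dt'\Big\|^2=\|(e^{-itX_g}-1)\phi\|^2\le Cg^2(1+t).
\]
Divide by $g^2$, let $g\to0$, and integrate against $\tau^{-1/2}e^{-t/\sqrt\tau}dt$ over $t>0$. By the spectral theorem the left side becomes $2\tau\|Sv\|^2$. Therefore
\begin{equation}\label{Sv}
\|S(s)v(s)\|\le C\tau^{-1/4}.
\end{equation}

We may suppose that $g\tau^{3/4}\le1$. Let $\hat U(t,t')$ be the propagator of $X_g(\eps t)$. The vector to be estimated is, up to a phase,
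\begin{equation}\label{duh}
\hat U(t,0)\phi(0)-\phi(\eps t)=-i\int_0^t\hat U(t,t')w(\eps t')\,dt'.
\end{equation}
Divide $[0,\tau]$ into $\lceil\sqrt\tau\,\rceil$ intervals of equal length $T\le\sqrt\tau$. Let $I=[t_0,t_0+T]$ be one of them. For $\sigma\in\eps I$ and $t\in I$ put
\[
y(t)=\int_0^{t-t_0}e^{-it'X_0(\sigma)}w(\sigma)\,dt'.
\]
The spectral theorem gives $\|y\|\le C\sqrt\tau\|S(\sigma)w(\sigma)\|$ and $\|X_0(\sigma)y\|\le2\|w(\sigma)\|$. Since $\partial_ty+iX_0(\sigma)y=w(\sigma)$, we have
\[
\int_{t_0}^t\hat U(t,t')w(\sigma)\,dt'=y(t)-i\int_{t_0}^t\hat U(t,t')\big(X_g(\eps t')-X_0(\sigma)\big)y(t')\,dt'.
\]
The operator in parentheses has norm at most $C(g+\eps T)\le C/T$ from $\D$ to $\cH$. Also $\|w(\eps t')-w(\sigma)\|\le Cg\eps T+\eps\,\omega(\tau^{-1/2})$ on $I$. Here we use that $\lambda_0$ is Lipschitz, and that $\phi=(\lambda_0+i)(H_0+i)^{-1}\phi$ is Lipschitz in $\D$. It follows that, for $t\in I$,
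\[
\Big\|\int_{t_0}^t\hat U(t,t')w(\eps t')\,dt'\Big\|\le C\Big(\sqrt\tau\,\|S(\sigma)w(\sigma)\|+g+\eps+\frac{\omega(\tau^{-1/2})}{\sqrt\tau}\Big).
\]
Average over $\sigma\in\eps I$ and sum over the intervals. The norm of (\ref{duh}) is then at most
\[
C\Big(\tau\int_0^1\|Sw\|\,ds+g\sqrt\tau+\tau^{-1/2}+\omega(\tau^{-1/2})\Big),
\]
and (\ref{Sv}) completes the proof.
\end{proof}

\subsection{Breakdown at $\tau\sim g^{-4/3}$}

The model below contains a sequence of interferometers. Each is transparent when $s$ is frozen. At one driving speed, however, it sends the emitted wave back to the emitter.

\begin{theorem}[The critical time scale]\label{rabi}
There is a model satisfying (A1)--(A3), and (D1)--(D4) of \cite{ASF}, with the following properties. The operator $\dot H_0$ is bounded and constant. The quantities $V$, $\phi$ and $\lambda_g$ do not depend on $s$, and $\lambda_1=0$, $\Im\lambda_g=-g^2/2+o(g^2)$. Along a sequence $\tau=\tau_j\to\infty$, uniformly in $g$ and $s\in[0,1]$,
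\begin{equation}\label{rab}
U_\tau(s,0)\phi=\cos(\gamma s)\phi-i\sin(\gamma s)e_j(s)+O(\gamma\tau^{-1/16}),\qquad\gamma=g\tau^{3/4},
\end{equation}
where $e_j(s)$ is a unit vector orthogonal to $\phi$.
\end{theorem}

In particular, for $g=\frac\pi2\tau_j^{-3/4}$ the survival probability at $s=1$ tends to zero, although $g^2\tau_j\to0$.

\medskip
\begin{proof}
{\it The model.} Let $\cH=\C\phi\oplus L^2(\R)$ and $p=-i\partial_x$. Put $\ell_1=8$, $\ell_{j+1}=\ell_j^4$, $\tau_j=\ell_j^2$ and $I_j=[\ell_j/4,3\ell_j/4]$. The intervals $I_j$ and $I_j-\ell_j=-I_j$ are pairwise disjoint and do not meet $[-1,1]$. Choose a smooth real function $\vartheta$, equal to $0$ on $(-\infty,\frac13]$ and to $\frac\pi2$ on $[\frac23,\infty)$, and put $m_j(x)=\ell_j\vartheta'(x/\ell_j)$. Define
\[
(B_j\psi)(x)=im_j(x)\psi(x-\ell_j),\quad(B_j\psi)(x-\ell_j)=-im_j(x)\psi(x)\qquad(x\in I_j),
\]
with $B_j\psi=0$ elsewhere and $B_j\phi=0$. The orthogonal sum $B=\sum_jB_j$ is selfadjoint. Let $B'$ be defined in the same way with $m_j'$ in place of $m_j$. This operator is bounded.

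On the pair $(\psi(x),\psi(x-\ell_j))$, the operator $B$ acts as $m_j(x)$ times a constant matrix. Hence $e^{-isB}pe^{isB}=p+sB'$ on the core $C_0^\infty(\R)$, which $e^{isB}$ preserves. Choose $0\le v\in C_0^\infty(-1,1)$ with $\int v=1$, and set
\[
H_0(s)=0\oplus(p+sB'),\qquad V=|v\rangle\langle\phi|+|\phi\rangle\langle v|.
\]
Since $Bv=0$, we have $H_g(s)=e^{-isB}H_g(0)e^{isB}$. The operator $H_g(0)$ is a Friedrichs model with a smooth form factor. Mourre's inequality holds for $H_0(0)$ with the conjugate operator $0\oplus x$, all iterated commutators of $H_0(0)$ and $V$ with it are bounded, and $\Im\langle v,(i0-p)^{-1}v\rangle=-\frac12$. By the theorem of \cite{CGH}, the decay law (D4), and hence (A3), holds at $s=0$. By unitary equivalence it holds for all $s$ with the same constants. The other assumptions are immediate.

{\it The dynamics.} The substitution $\psi(t)=e^{-i\eps tB}\chi(t)$ turns the Schr\"odinger equation into $i\partial_t\chi=(H_g(0)-\eps B)\chi$. Fix $j\ge2$, and write $\ell=\ell_j$, $\eps=\ell^{-2}$ and $L=H_g(0)-\eps B_j$. Let
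\[
u(x)=\cos\vartheta(x/\ell)\quad(x\ge0),\qquad u(x)=\sin\vartheta(1+x/\ell)\quad(x\le0).
\]
Then $u$ is smooth, supported in $|x|\le2\ell/3$, and equal to $1$ on $[-1,1]$. Direct computation gives $\|u\|^2=\ell$ and $(p-\eps B_j)u=0$.

Let $f$ be the $\ell$-periodic function with $f'=\ell^{-1}-v$ on $[-\ell/2,\ell/2]$ and $\int fv=0$. Then $|f|\le1$, and $f$ commutes with $B_j$. So $y=ifu$ satisfies $(p-\eps B_j)y=u/\ell-v$ and $\langle v,y\rangle=0$. With $e=u/\sqrt\ell$ and $\Omega=g/\sqrt\ell=\gamma/\tau$ we obtain
\[
L(\phi+gy)=\Omega e,\qquad Le=\Omega\phi .
\]
Put $\chi(t)=\cos(\Omega t)(\phi+gy)-i\sin(\Omega t)e$. Then $\|(i\partial_t-L)\chi\|\le\Omega g\|y\|\le g^2$. The operators $B_k$ with $k>j$ annihilate $\chi$. For $t\le\tau$, the $L^2$-component of $\chi$ is pointwise at most $g+\gamma\ell^{-1/2}$, so that
\[
\Big\|\sum_{k<j}B_k\chi\Big\|\le C\ell_{j-1}^{3/2}(g+\gamma\ell^{-1/2})\le C\gamma\ell^{-1/8}.
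\]
Finally, $g\|y\|\le\gamma/\ell$ and $g^2\tau=\gamma^2/\ell$. Duhamel's formula now gives (\ref{rab}) with $e_j(s)=e^{-isB}e$ and error $C(\gamma\ell^{-1/8}+\gamma^2/\ell)$. This is the claim if $\gamma\le\ell^{1/8}$. For larger $\gamma$ the claim is trivial.
\end{proof}

\noindent{\it Remarks.}
\begin{itemize}
\item[(1)] Suppose that $\dot\phi$ is Lipschitz, and that the spectral measure of $H_0(s)$ in $\dot\phi(s)$ is $\alpha$-H\"older continuous uniformly in $s$, with $0<\alpha\le1$. Then $r(\tau)=O(\tau^{-\alpha/4})$. The choice $\tau=g^{-4/(3+\alpha)}$ makes (\ref{gen}) of order $g^{\alpha/(3+\alpha)}$. The corresponding bound in \cite{ASF} is $g^{\alpha/12}$.
\item[(2)] For $\alpha=1$ the term $\tau^{-1/4}$ is also optimal. Take $H_0$ and $V$ from the last proof, and consider $e^{isV}H_0(s)e^{-isV}$ with no perturbation. In the frame moving with $e^{isV}$ this is the model of Theorem \ref{rabi} with $g=1/\tau$, so $\gamma=\tau^{-1/4}$.\footnote{For $g=0$, \cite[Corollary 1]{AE} states the exponent $\alpha/(2+\alpha)$. The H\"older condition bounds the square of the remainder considered there. After taking the square root, as in \cite{ASF}, that argument gives $\alpha/(4+\alpha)$.}
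\end{itemize}

\section{A decay law on all time scales}

In the model of Theorem \ref{rabi}, Mourre's inequality holds for each $s$, but with a conjugate operator that depends on $s$. In this section we use a single conjugate operator. The main result is Theorem \ref{main}.

\subsection{Assumptions and local decay}

Let $H_0(s)$ and $V(s)$ be as in (A1), for $s$ in an open interval containing $[0,1]$. Smooth means $C^\infty$ in norm. We have not tried to minimize the number of derivatives.

\begin{itemize}
\item[(B1)] There is a selfadjoint operator $A$ with $e^{i\theta A}\D\subset\D$ for $\theta\in\R$, such that $e^{i\theta A}H_0(s)e^{-i\theta A}$ and $e^{i\theta A}V(s)e^{-i\theta A}$ are smooth in $(s,\theta)$ as operators from $\D$ to $\cH$.
\end{itemize}
Let $\mm(s,E)$ be the supremum of the numbers $a$ for which there are an open interval $\Delta\ni E$ and a compact operator $K$ with
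\begin{equation}\label{mourre}
1_\Delta(H_0(s))\,i[H_0(s),A]\,1_\Delta(H_0(s))\ge a1_\Delta(H_0(s))+K .
\end{equation}
\begin{itemize}
\item[(B2)] {\it Mourre's inequality.} There are a smooth real function $\lambda_0(s)$ and a number $b\ge0$ such that $\mm(s,E)>0$ for $|E-\lambda_0(s)|\le b$. The eigenvectors of $H_0(s)$ with eigenvalues in this interval span the range of an isometry $\Phi(s):\C^N\to\cH$, and $e^{i\theta A}\Phi(s)$ is smooth in $(s,\theta)$ as an operator into $\D$.
\item[(B3)] {\it No return.} We have $\mm(s,E)\ge0$ for all $s$ and all $E\in\R$.
\end{itemize}
A simple eigenvalue corresponds to $N=1$, $b=0$ and $\Phi=\phi$. In general the $N$ eigenvalues may cross in any way. Assumption (A3) is not made.

For $N$-body Schr\"odinger operators with $A$ the generator of dilatations, $\mm(s,E)$ is at least twice the distance from $E$ to the highest threshold not exceeding $E$, and it is infinite below the essential spectrum \cite{FH,ABG}. So (B3) is automatic. For example, (B1)--(B3) hold for
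\[
H_0(s)=\sum_{j=1,2}\Big(-\Delta_j-\frac{Z(s)}{|x_j|}\Big),\qquad V=\frac1{|x_1-x_2|},
\]
on $L^2(\R^6)$, with $Z>0$ smooth, at the doubly excited level $\lambda_0=-Z^2/8$. Here $N=16$ and $b=0$.

Multiplying $\Phi$ by a unitary matrix, we arrange that $\Phi^*\dot\Phi=0$. Put
\[
P_0=\Phi\Phi^*,\quad Q_0=1-P_0,\quad\Lambda_1=\Phi^*H_g\Phi,\quad w=gQ_0V\Phi-i\eps\dot\Phi,\quad\kappa=g+\eps .
\]
We make two normalizations. We subtract $\lambda_0(s)$ from $H_0(s)$, which only changes a phase, so that $\lambda_0=0$. We also reparametrize $s$ outside $[0,1]$, so that all families are defined on $\R$ and are constant near $\pm\infty$.

Following Kato \cite{Ka}, we introduce the decoupled generator
\[
\tH(s)=Q_0H_gQ_0+(b+1)P_0+i\eps[\dot P_0,P_0].
\]
The propagator $\widetilde U(t,t')$ of $\tH(\eps t)$ maps the range of $Q_0(\eps t')$ onto that of $Q_0(\eps t)$. Let $\xi\in C_0^\infty(-b_1,b_1)$ equal $1$ near $[-b,b]$, where $b_1>b$ is specified in the Appendix. Define the Schwartz function $\rho$ by $\xi(E)=\int\rho(u)e^{iuE}du$. The wave emitted around the time $r$ by a source $v$ is
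\[
z_v(t,r)=\int_{-\infty}^t\widetilde U(t,t')v(\eps t')\rho(t'-r)\,dt'.
\]

\begin{proposition}[Adiabatic local decay]\label{decay}
Assume (B1) and (B2). There is $\ell\in(0,2]$ with the following property. Let $v$ be a column of $Q_0V\Phi$ or of $\dot\Phi$, and let $n\ge0$. Then, for small $\kappa$,
\[
\|\jb A^{-n}z_v(t,r)\|\le C_n\jb{t-r}^{-n}\qquad\text{whenever }t-r\le\ell\tau .
\]
If (B3) holds, one may take $\ell=2$.
\end{proposition}

This proposition and the next two lemmas are proved in the Appendix.

\subsection{The instantaneous resonance matrix}

Define the memory kernel and its frozen version, both $N\times N$ matrices, by
\begin{align*}
k(t,u)&=w(\eps t)^*z_w(t,t-u),\\
k_0(s,u)&=\int_0^\infty w(s)^*e^{-it'(Q_0H_gQ_0)(s)}w(s)\,\rho(u-t')\,dt'.
\end{align*}

\begin{lemma}[Freezing the kernel]\label{freeze}
Assume (B1) and (B2). For each $n$ and small $\kappa$,
\begin{align*}
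\|k_0(s,u)\|+\|\partial_sk_0(s,u)\|&\le C_n\kappa^2\jb u^{-n}&&(u\in\R),\\
\|k(t,u)-k_0(\eps t,u)\|&\le C_n\eps\kappa^2\jb u^{-n}&&(u\le\ell\tau).
\end{align*}
Replacing $H_g$ by $H_0$ in the definition of $k_0$ changes it by $O(g\kappa^2\jb u^{-n})$.
\end{lemma}

Taking Fourier transforms, we find that the level shift
\[
F(s,E)=w^*(E+i0-Q_0H_gQ_0)^{-1}w=-i\int k_0(s,u)e^{iuE}\,du
\]
exists for $E$ near $[-b,b]$. Its norm and its Lipschitz constant in $(s,E)$ are $O(\kappa^2)$.

We wish to substitute a nonselfadjoint matrix $\Lambda$ for $E$, but $e^{iu\Lambda}$ may grow exponentially. The next lemma provides a replacement. It adapts Mather's proof of the division theorem \cite{Mat}; see \cite{De} for the division of matrix functions.

\begin{lemma}[Division]\label{division}
Let $\Lambda$ range over a fixed ball of $N\times N$ matrices, and let $u\in\R$. There are $m\ge0$ and matrices $M(u,\Lambda)$ with the following properties.
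\begin{itemize}
\item[(i)] $M(u,\Lambda)=e^{iu\Lambda}$ if $\Lambda=\Lambda^*$.
\item[(ii)] The norm of $M$ and its Lipschitz constant in $\Lambda$ are at most $C\jb u^m$.
\item[(iii)] For each $(u,\Lambda)$ there is a matrix function $D(x)$, $x\in\R$, with
\[
i\partial_xD-D\Lambda=\delta_u-M(u,\Lambda)\delta_0,\qquad\|D(x)\|\le C\jb u^m\jb x^{-3}.
\]
\end{itemize}
\end{lemma}

We define the \emph{resonance matrix} $\Lambda(s)$ as the solution near $\Lambda_1(s)$ of
\begin{equation}\label{fix}
\Lambda=\Lambda_1(s)-i\int k_0(s,u)M(u,\Lambda)\,du .
\end{equation}
By the two lemmas, the right side is a contraction with constant $O(\kappa^2)$. Thus $\Lambda(s)$ exists, is unique, and is uniformly Lipschitz in $s$. It is computed from $H_g(s)$, $\Phi(s)$ and $\eps\dot\Phi(s)$ at the single time $s$. If $\pi_E$ are the spectral projections of $\Lambda_1(s)$, then
\[
\Lambda(s)=\Lambda_1(s)+\sum_EF(s,E)\pi_E+O(\kappa^4).
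\]
Let $W_\tau(s,s_0)$ solve $i\partial_sW_\tau=\tau\Lambda(s)W_\tau$ with $W_\tau(s_0,s_0)=1$.

For $N=1$ we also let $\lambda(s)$ be the solution near $\lambda_1(s)$ of
\begin{equation}\label{scalar}
\lambda=\lambda_1(s)+F(s,\Re\lambda).
\end{equation}
Then $\Im\lambda\le0$. This is the resonance energy, in the sense of \cite{Or,JN}, of the Hamiltonian $H_g-i\eps[\dot P_0,P_0]$.

\subsection{Adiabatic evolution for arbitrary $\tau$}

\begin{theorem}[Adiabatic decay law on all time scales]\label{main}
Assume (B1)--(B3). There are $\kappa_0>0$ and $C$ such that, whenever $g+\tau^{-1}\le\kappa_0$ and $0\le s_0\le s\le1$,
\begin{align}
\|\Phi(s)^*U_\tau(s,s_0)\Phi(s_0)-W_\tau(s,s_0)\|&\le C(g^2+\tau^{-2}),\label{amp}\\
\big\|\jb A^{-2}\big(U_\tau(s,s_0)\Phi(s_0)-\Phi(s)W_\tau(s,s_0)\big)\big\|&\le C(g+\tau^{-1}).\label{loc}
\end{align}
If $N=1$, one may replace $W_\tau(s,s_0)$ by $\exp(-i\tau\int_{s_0}^s\lambda)$. Without (B3), the same statements hold for $s-s_0\le\ell/2$.
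\end{theorem}

\begin{proof}
We work in unscaled time. We write $U(t,t')=U_\tau(\eps t,\eps t')$, and $\Phi_t=\Phi(\eps t)$, $w_t=w(\eps t)$. Fix $t_0\in\R$ and let $t_1=t_0+\ell\tau$. Put $W(t)=W_\tau(\eps t,\eps t_0)$ on $[t_0,t_1]$ and $W(t)=0$ elsewhere. Let $\bar W=\sup\|W\|$, for which no uniform bound is known yet. The function
\[
p(t)=\jb{t-t_0}^{-2}+\jb{t-t_1}^{-2}+\eps\int_{t_0}^{t_1}\jb{t-t'}^{-2}dt'
\]
satisfies $\int p\le C$.

{\it Step 1: removing the memory.} Fix $t$ and let $\Lambda=\Lambda(\eps t)$. The distribution $(i\partial_{t'}-\Lambda)W(t')$ consists of point masses of size at most $\bar W$ at $t_0$ and $t_1$, and of a function bounded by $C\bar W\eps|t-t'|$ on $[t_0,t_1]$. Convolving it with the function $D$ of Lemma \ref{division} gives, almost everywhere,
\[
\|W(t-u)-M(u,\Lambda)W(t)\|\le C\bar W\jb u^mp(t).
\]
Define
\[
r_1(t)=(\Lambda-\Lambda_1)(\eps t)W(t)+i\int k(t,u)W(t-u)\,du,\qquad r_2=\rho*W-W .
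\]
For $t\le t_1$, only $u\le\ell\tau$ contributes to $r_1$. By Lemma \ref{freeze}, replacing $k$ by $k_0$ costs $C\bar W\kappa^2p(t)$. Replacing $W(t-u)$ by $M(u,\Lambda)W(t)$ then costs the same amount, and what remains vanishes by (\ref{fix}).

For $r_2$, note that $\xi=1$ near the real parts of the eigenvalues of $\Lambda$. So $(\xi(E)-1)(E-\Lambda)^{-1}$ equals $-(E+i)^{-1}$ plus a symbol of order $-2$, uniformly in $\Lambda$. Its inverse Fourier transform $D_0$ is bounded and rapidly decreasing, and $i\partial_xD_0-D_0\Lambda=\rho-\delta_0$. We convolve with $D_0$ as before. Altogether,
\begin{equation}\label{res}
\|r_1(t)\|\le C\bar W\kappa^2p(t),\qquad\|r_2(t)\|\le C\bar Wp(t)\qquad(t\le t_1).
\end{equation}

{\it Step 2: an approximate solution.} Let
\[
\eta(t)=-i\int z_w(t,r)W(r)\,dr .
\]
Then $\Phi_t^*\eta(t)=0$ and $(i\partial_t-\tH)\eta=w\,(\rho*W)$, and $\eta(t)\to0$ as $t\to-\infty$. The definitions give
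\[
(\tH-H_g)\eta=-\Phi w^*\eta,\qquad(H_g-i\partial_t)\Phi_t=\Phi\Lambda_1+w .
\]
Hence $\Phi W+\eta$ jumps by $\Phi_{t_0}$ at $t_0$, and at all other times $t<t_1$ it satisfies $(i\partial_t-H_g)(\Phi W+\eta)=\Phi r_1+wr_2$. For $t_0\le t\le t_1$ we obtain
\begin{equation}\label{key}
\Phi_tW(t)+\eta(t)=U(t,t_0)\Phi_{t_0}-i\int_{-\infty}^tU(t,t')\big(\Phi_{t'}r_1(t')+w_{t'}r_2(t')\big)dt'.
\end{equation}
By (\ref{res}) the integral is $O(\bar W\kappa)$. Applying $\Phi_t^*$ gives $\bar W\le1+C\kappa\bar W$, so $\bar W\le2$. Proposition \ref{decay} now gives $\|\jb A^{-2}\eta(t)\|\le C\kappa$. This proves (\ref{loc}) for all real $s_0$ and $0\le s-s_0\le\ell$.

{\it Step 3: second order.} The time-reversed family $-H_g(-s)$, with conjugate operator $-A$, satisfies the same assumptions. We choose $\ell$ so that Proposition \ref{decay} holds for both families. Apply Step 2 to the reversed family. Since $w^*\Phi=0$ and $\|\jb A^2w\|\le C\kappa$, we get
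\[
\|\Phi_t^*U(t,t')w_{t'}\|=\|w_{t'}^*U(t',t)\Phi_t\|\le C\kappa^2\qquad(0\le t-t'\le\ell\tau).
\]
Let $t\le t_0+\ell\tau/2$, and apply $\Phi_t^*$ to (\ref{key}) once more. The term with $r_1$ is $O(\kappa^2)$. So is the part of the term with $r_2$ where $t'\ge t-\ell\tau$. For the remaining $t'$ we have $t'\le t_0-\ell\tau/2$. There $r_2=\rho*W$ has $L^1$-norm $O(\eps)$, and its contribution is $O(\kappa\eps)$. This proves (\ref{amp}) for $s-s_0\le\ell/2$. Under (B3), $\ell/2=1$.

{\it Step 4: the case $N=1$.} Equations (\ref{fix}), (\ref{scalar}) and Lemma \ref{division} give $|\Lambda-\lambda|\le C\kappa^2|\Lambda-\Re\lambda|$, and therefore $|\Lambda-\lambda|\le C\kappa^2|\Im\lambda|$. With $x=-\tau\int_{s_0}^s\Im\lambda\ge0$, we conclude that
\[
\big|W_\tau(s,s_0)-e^{-i\tau\int_{s_0}^s\lambda}\big|\le e^{-x}(e^{C\kappa^2x}-1)\le C'\kappa^2 .
\]
\end{proof}

\noindent{\it Remarks.}
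\begin{itemize}
\item[(1)] Let $N=1$ and $b=0$. By Lemma \ref{freeze},
\[
\lambda=\lambda_0+g\langle\phi,V\phi\rangle+\langle w,(\lambda_0+i0-Q_0H_0Q_0)^{-1}w\rangle+O(\kappa^3).
\]
This is the golden rule for the coupling $w=gQ_0V\phi-i\dot\phi/\tau$. Omitting $\dot\phi$ from $w$ in (\ref{scalar}) changes $\lambda$ by $O(\kappa/\tau)$ and yields a resonance energy $\lambda_g(s)$ of $H_g(s)$ itself. Thus
\[
\langle\phi(s),U_\tau(s,0)\phi(0)\rangle=e^{-i\tau\int_0^s\lambda_g}+O(g+\tau^{-1}),
\]
however large $\tau$ is. No bound on a complex deformed propagator, of the kind assumed in \cite[Theorem 3.3]{ASF}, is needed.

\item[(2)] The order of the error in (\ref{amp}) is optimal. Let $N=1$, and suppose that $Q_0V\phi$ and $\dot\phi$ are linearly independent at $s=0$, so that $\|w(0)\|\ge c\kappa$. By (\ref{duh}), the decay probability at a fixed unscaled time $t$ is $\|\int_0^te^{-it'X_0(0)}w(0)dt'\|^2+o(\kappa^2)$. The first term is asymptotic to $t^2\|w(0)\|^2$ as $t\to0$. The exponential law gives $2t|\Im\lambda(0)|+o(\kappa^2)$, which is linear in $t$. For small fixed $t$, the two differ by at least $c'\kappa^2$ at $t$ or at $2t$.

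\item[(3)] Without (B3) one still has an adiabatic theorem up to the lifetime:
\[
\|U_\tau(s,0)P_0(0)U_\tau(0,s)-P_0(s)\|\le C(g\tau^{1/2}+\tau^{-1/2}).
\]
Indeed, we may assume that $\kappa^2\tau\le1$. Then $W_\tau$ is within $O(\kappa^2\tau)$ of a unitary matrix, so (\ref{amp}) gives $\|Q_0(s)U_\tau(s,s_0)\Phi(s_0)\|^2\le C\kappa^2\tau$ for $s-s_0\le\ell/2$. Finitely many such intervals cover $[0,1]$.
\end{itemize}

\subsection{An echo}

\begin{proposition}[Return of the emitted wave]
There is a model satisfying (B1) and (B2) with $N=1$ such that, for $g^2\tau=1$,
\[
\lim_{\tau\to\infty}\big|\langle\phi,U_\tau(1,0)\phi\rangle-e^{-i\tau\int_0^1\lambda}\big|>0 .
\]
\end{proposition}

\begin{proof}
Let $f$ be smooth, positive on $(0,\infty)$, equal to $k$ for $k\le1$ and for large $k$, and such that $f'=-1$ somewhere. Choose smooth real functions $\beta$ and $q\ge0$, symmetric under $s\mapsto1-s$, with
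\[
\beta=0\ \text{ for }s\le\tfrac14,\qquad\int_0^{1/2}f'(\beta(s))\,ds=\tfrac1{10},\qquad q(\tfrac1{10})>0,\qquad q=0\ \text{ on }[\tfrac15,\tfrac12].
\]
Let $v\in C_0^\infty(-1,1)$ be real and even, with $v(0)=1$. On $\C\phi\oplus L^2(\R,dk)$ put
\[
H_0(s)=0\oplus f(k+\beta(s)),\quad V(s)=q(s)\big(|v\rangle\langle\phi|+|\phi\rangle\langle v|\big),\quad A=0\oplus i\partial_k .
\]
Then (B1) and (B2) hold with $b=0$, and $\lambda=-i\pi g^2q^2$.

Let $a_\tau(s)=\langle\phi,U_\tau(s,0)\phi\rangle$. For $s\le\frac14$ the model coincides with the one with $\beta\equiv0$, which satisfies (B3). On $[\frac15,\frac12]$, $a_\tau$ is constant. By Theorem \ref{main}, $a_\tau(s)\to a(s)=\exp(-\pi\int_0^sq^2)$ uniformly on $[0,\frac12]$. The continuum component of $U_\tau(\frac12,0)\phi$ is
\[
\eta(k)=-i\sqrt\tau\,v(k)e^{-i\tau\Theta(k)}\int_0^{1/5}e^{i\tau sk}q(s)a_\tau(s)\,ds,
\]
where $\Theta(k)=\int_0^{1/2}f(k+\beta(s))ds$ and $\Theta'(0)=\frac1{10}$.

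The Hamiltonian is real and symmetric about $s=\frac12$. So $U_\tau(\frac12,1)\phi$ is the complex conjugate of $U_\tau(\frac12,0)\phi$, and $a_\tau(1)=a_\tau(\frac12)^2+\int\eta(k)^2dk$. The first term tends to $e^{-i\tau\int_0^1\lambda}$. In the second we use $\tau k$ as variable. Plancherel's theorem and dominated convergence give
\[
\Big|\int\eta^2\,dk\Big|\longrightarrow2\pi\int_0^{1/5}(qa)(s)\,(qa)(\tfrac15-s)\,ds>0 .
\]
\end{proof}

\section{Appendix}

\noindent{\bf Regularity of the emitted wave}

\medskip
The function $y(t)=z_v(r+t,r)$ is the retarded solution of
\begin{equation}\label{ret}
i\partial_ty=\tH(s_0+\eps t)y+iv(s_0+\eps t)\rho(t),\qquad s_0=\eps r .
\end{equation}
We regard $s_0$, $\eps\ge0$ and $g\ge0$ as independent parameters.

\begin{lemma}\label{reg}
The solution $y$ is uniformly bounded in $\D$. It is smooth in $(t,s_0,\eps,g)$ with values in $\D$. Each derivative is bounded by a polynomial in $t$ and decreases rapidly as $t\to-\infty$.
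\end{lemma}

\begin{proof}
Consider more generally $i\partial_ty=Ly+f$ with $L=(\tH+\eps B)(s_0+\eps t)$. Here $B$ is bounded on $\cH$, smooth in $(s,\eps,g)$ and compactly supported in $s$, and all derivatives of $f$ decrease rapidly in $t$. The propagator of $L$ is uniformly bounded, so $y$ is bounded in $\cH$.

Take $c$ large, and put $R=(L+ic)^{-1}$ and $B_1=i(\partial_tL)R$. Let $y_1$ be the retarded solution with generator $L+B_1$ and source $(i\partial_t+ic-B_1)f$. This is a problem of the same type. Differentiation shows that $R(y_1-f)$ solves the original problem, so $y=R(y_1-f)$.

Thus bounds in $\cH$ on the derivatives of order at most $j$, for all problems of this type, imply the same bounds in $\D$. Duhamel's formula, applied to difference quotients of these derivatives, then gives the derivatives of order $j+1$ in $\cH$. Each step costs at most a power of $\jb t$. The claim follows by induction.
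\end{proof}

\noindent{\bf Proof of Proposition \ref{decay}}

\medskip
We treat time as a coordinate, as in \cite{Ho}, and use an escape function with a logarithmic weight, as in \cite{Ma}. The weighted estimate is obtained from a limiting measure, in the manner of \cite{Bu}.

\medskip
{\it Step 1: commutator bounds.} Let $\tH_0$ be the value of $\tH$ at $\kappa=0$. It has no eigenvalue in $[-b,b]$. Its spectral projections and its commutator with $A$ differ from those of $H_0$ by operators of finite rank, so it has the same function $\mm$.

By \cite[Theorem 7.2.13]{ABG}, inequality (\ref{mourre}) for $\tH_0$ holds with $K=0$ on a small interval for any $a<\mm(s,E)$, provided that $a<0$ or that $E$ is not an eigenvalue. Splitting a vector by $1_\Delta(\tH_0)$ and using the Cauchy--Schwarz inequality, we obtain for all such $a$ the form inequality
\begin{equation}\label{form}
i[\tH_0(s),A]\ge a-C(\tH_0(s)-E)^2\quad\text{on }\D,\qquad C=C(s,E,a).
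\end{equation}
It persists for nearby $(s,E)$ if $a$ is lowered. By compactness, there are $c_0>0$ and $b_2>b$ such that (\ref{form}) holds with $a=c_0$ for all $s$ and $|E|\le b_2$. We fix $b_1\in(b,b_2)$. Under (B3), (\ref{form}) also holds for all $(s,E)$ and all $a<0$. Finally, relative boundedness gives a constant $L$ with
\begin{equation}\label{speed}
\pm\partial_s\tH_0,\ \pm i[\tH_0,A]\ \le\ L\jb E+(\tH_0-E)^2 .
\end{equation}

\medskip
{\it Step 2: semiclassical calculus.} Since $\|z_v(t,r)\|\le C\int_{-\infty}^{t-r}|\rho|$, it suffices to treat large $t-r$. Put $h=1/(t-r)$ and $\alpha=\eps/h\le\ell$. We must estimate $y(1/h)$, where $y$ solves (\ref{ret}). Let $\cK_0=L^2(\R;\cH)$ and $\cK_1=L^2(\R;\D)$, with norms $\|\cdot\|$ and $\|\cdot\|_1$. Define
\[
x_1=ht,\qquad x_2=i\partial_t,\qquad x_3=hA,\qquad\K=\tH(s_0+\alpha x_1)-x_2 .
\]
The operators $Z_j=\frac ih[\K,x_j]$ are $Z_1=1$, $Z_2=\alpha\,\partial_s\tH$ and $Z_3=i[\tH,A]$. For $f(x)=\int\hat f(\zeta)e^{i\zeta\cdot x}d\zeta$ in $C_0^\infty(\R^3)$, put
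\[
\Op(f)=\int_{|\zeta_3|\le1/h}\hat f(\zeta)e^{i\zeta\cdot x}\,d\zeta .
\]
The group $e^{i\theta A}$ is strongly continuous on $\D$ \cite[Proposition 3.2.5]{ABG}, so $\Op(f)$ is uniformly bounded on $\cK_0$ and on $\cK_1$. The Weyl relations give $\Op(f)\Op(f')=\Op(ff')+O(h)$ on both spaces. On $\cK_0$, $\Op(f)$ agrees up to $O(h^\infty)$ with the scalar Weyl quantization in $(x_1,x_2)$, with $x_3$ as a parameter.

Call an operator $X$ between these spaces \emph{regular} if $X(\zeta)=e^{i\zeta\cdot x/h}Xe^{-i\zeta\cdot x/h}$ is smooth in $\zeta$, with all derivatives bounded uniformly in the parameters when $\zeta_3$ is bounded. The operators $\tH$ and $Z_j$ are regular from $\cK_1$ to $\cK_0$. The operators $\Op(f)$ and $T=(x_2+i)^{-1}$ are regular on both spaces. For regular $X$, the formula
\begin{equation}\label{comm}
[X,\Op(f)]=\int_{|\zeta_3|\le1/h}\hat f(\zeta)\big(X-X(h\zeta)\big)e^{i\zeta\cdot x}\,d\zeta
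\end{equation}
shows that $h^{-1}[X,\Op(f)]$ is regular. The same holds with a function $\gamma(x_1)$, $\gamma\in C_0^\infty(\R)$, in place of $\Op(f)$.

The norm $\|\cdot\|_1$ is not controlled by $\K$, so we use $\|\varphi\|_*=\|\varphi\|+\|T\varphi\|_1$. With $R=(\tH+i)^{-1}$ we have $T=TR\K+R+T[R,x_2]$, and therefore
\begin{equation}\label{star}
\|\varphi\|_*\le C(\|\varphi\|+\|\K\varphi\|).
\end{equation}
Next,
\[
\Op(f)=\Op\big((x_2+i)f-\tfrac{ih}2\partial_1f\big)\,T,\qquad[\tH,T]=ihTZ_2T .
\]
In particular $\|\Op(f)\varphi\|_1\le C\|\varphi\|_*$. Inserting this factorization, and expanding $X(h\zeta)$ to first order in (\ref{comm}), we get
\begin{equation}\label{lead}
\Big\|\Big(\frac ih[\K,\Op(f)]-\sum_jZ_j\Op(\partial_jf)\Big)\varphi\Big\|\le Ch\|\varphi\|_* .
\end{equation}
Let $G=\gamma(x_1)+\Op(a)$ with real $\gamma,a\in C_0^\infty$. The factorization also shows that $h^{-1}[\K,G]=Y_0+Y_1T$, where $Y_j:\cK_j\to\cK_0$ is regular. This form is preserved by $h^{-1}[G,\cdot\,]$, because $[G,T]=-T[G,x_2]T$. Hence
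\begin{equation}\label{ad}
\|\mathrm{ad}_G^j(\K)\varphi\|\le C_jh^j\|\varphi\|_*,\qquad j\ge1 .
\end{equation}

\medskip
{\it Step 3: the escape function.} Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\beta=\operatorname{arsinh}$, $d=(\beta(b_2)-\beta(b_1))/4$ and $\sigma_0=d/(\ell L)$. Under (B3) let $\ell=2$. Otherwise choose $\ell$ so small that $\sigma_0\ge4$. Let $\psi$ be smooth with $\psi(0)=0$, $0\le\psi'\le c_0$, $\psi'=0$ on $[\sigma_0,\infty)$ and $\psi(1)>0$. For $-3\le x_1\le4$ define
\begin{align*}
a(x)={}&\prod_\pm\vartheta\Big(2+\frac{\beta(b_1)+\ell Lx_1\pm\beta(x_2)}d\Big)\\
&\times\vartheta\Big(2+3\,\frac{x_3-\psi(x_1)}{\psi(1)}\Big)\,\vartheta(2+L'x_1-x_3),
\end{align*}
and cut this function off smoothly for other $x_1$. Here $L'$ is the maximum of $L\jb{x_2}$ on the part of the support of the first line where $x_1\le4$. Then $a\in C_0^\infty(\R^3)$ and $0\le a\le1$. Moreover $a=1$ near $\Sigma=\{0\}\times[-b_1,b_1]\times\{0\}$, and $a=0$ when $(x_1,x_3)$ is near $(1,0)$.

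Call $(v_2,v_3)$ an \emph{allowed velocity} at $x$ if
\begin{equation}\label{allowed}
|v_2|\le\ell L\jb{x_2},\qquad|v_3|\le L\jb{x_2},\qquad v_3\ge c_0\ \text{ if }|x_2|<b_2,
\end{equation}
and if in addition $v_3\ge0$ when (B3) is assumed. On the support of $a$, the inequality $x_1\le\sigma_0$ implies $|x_2|<b_2$. So the argument of each of the four factors is nondecreasing there in every allowed direction $(1,v_2,v_3)$. Thus
\begin{equation}\label{mono}
\partial_1a+v_2\partial_2a+v_3\partial_3a\ge0\qquad(-3\le x_1\le4).
\end{equation}
Choose $\gamma\in C_0^\infty(\R)$ with $\gamma'>0$ on $[-3,4]$, $\gamma(0)=-\frac12$, $\gamma(1)=-\frac14$ and $\gamma(2)=1$. This defines $G$.

\medskip
{\it Step 4: reduction to a weighted bound.} Fix a large $n_1$ and let $\nu=n_1\log(1/h)$. The norms of $e^{\pm\nu G}$ on $\cK_0$ and $\cK_1$ are bounded by a fixed power of $1/h$. We use the following part of the scalar functional calculus \cite[Chapter 8]{DiS}. If $F\in C_0^\infty(\R)$ vanishes near the closure of $(\gamma+a)(\operatorname{supp}c)$, where the symbol $c$ is bounded with all its derivatives, then $F(G)c^{\rm Weyl}=O(h^\infty)$.

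Let $\chi_0\in C_0^\infty(-2,3)$ equal $1$ on $[-1,2]$, and put $\Psi=\chi_0(x_1)y$. By Lemma \ref{reg}, $\|\Psi\|_1+\|x_2\Psi\|\le Ch^{-1/2}$. We have
\[
\K\Psi=-i\chi_0v\rho-ih\chi_0'y .
\]
Modulo $O(h^\infty)$, the first term is microlocalized in any neighbourhood of $\Sigma$. Indeed, $\rho$ is a Schwartz function with frequencies in $[-b_1,b_1]$, and $v$ is smooth in $x_1$ and lies in the domain of every power of $A$. On $\Sigma$ we have $\gamma+a=\frac12$. The second term is $O(h^\infty)$ for $x_1\le-1$. Its remaining part is bounded and lies in $2\le x_1\le3$, where $\gamma+a\ge1$. Consequently $\|e^{-\nu G}\K\Psi\|\le C$.

We claim that, for small $h$ and $g$,
\begin{equation}\label{claim}
\|e^{-\nu G}\Psi\|\le h^{-1}.
\end{equation}
To see that this suffices, let $\chi_1$ equal $1$ near $0$ and have small support, so that $\gamma+a\le-0.22$ on the support of $\chi=\chi_1(x_1-1)\chi_1(x_3)$. Then (\ref{claim}) gives $\|\chi\Psi\|\le Ch^{n_1/5-1}$, and
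\[
\|\chi_1(hA)y(1/h)\|^2\le2\|\chi\Psi\|\,\|\partial_t(\chi\Psi)\|\le Ch^{n_1/5-3/2}.
\]
Since $\|\jb A^{-n}(1-\chi_1(hA))\|\le Ch^n$, the proposition follows for large $n_1$.

\medskip
{\it Step 5: proof of (\ref{claim}).} Suppose that it fails along a sequence with $h\to0$ and $g\to0$. Then $\eps\to0$ too. We may assume that $\alpha$ converges, and that $s_0$ converges in $[-\infty,\infty]$. Let $\varphi=e^{-\nu G}\Psi/\|e^{-\nu G}\Psi\|$.

Expand $e^{-\nu G}\K e^{\nu G}$ by Taylor's formula in $\nu$. By (\ref{ad}), the remainder of sufficiently high order, applied to $\varphi$, is $O(h)$. Hence
\[
\|\K\varphi+\nu[\K,G]\varphi\|\le Ch+C\nu^2h^2\|\varphi\|_* .
\]
With (\ref{star}) and (\ref{ad}) this gives $\|\varphi\|_*\le C$ and $\|\K\varphi\|\to0$. Now take the imaginary part of the scalar product with $\varphi$, and divide by $\nu h$. We find
\begin{equation}\label{zero}
\Big\langle\varphi,\frac ih[\K,G]\varphi\Big\rangle=O(\nu^{-1}+\nu h)\longrightarrow0 .
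\end{equation}
Let $q\in C_0^\infty(-3,4)$ equal $1$ on $[-2,3]$. Since $q(x_1)\Psi=\Psi$, the same expansion gives $\varphi=e^{-\nu G}qe^{\nu G}\varphi=q\varphi+O(\nu h)$. Therefore
\begin{equation}\label{pos}
\liminf\langle\varphi,\gamma'(x_1)\varphi\rangle>0 .
\end{equation}

Along a subsequence, the limits $\mu_j(f)=\lim\langle\varphi,Z_j\Op(f)\varphi\rangle$ define distributions on $\R^3$. For real $f$ put $\varphi_f=\Op(f)\varphi$. Step 2 shows that $\mu_j(f^2)=\lim\langle\varphi_f,Z_j\varphi_f\rangle$. So $\mu_1$ is a nonnegative measure, supported in $-3<x_1<4$.

Let $f$ be supported within distance $\delta$ of a point $x^0$. Since $\K\varphi_f\to0$,
\[
\|(\tH-x_2^0)\varphi_f\|\le C\delta\|\varphi_f\|+o(1),\qquad\|\varphi_f\|_1\le C\|\varphi_f\|+o(1).
\]
Let $\tH^0$ and $Z_j^0$ be the limits of $\tH$ and $Z_j$ at $x_1=x_1^0$. Replacing $\tH$ and $Z_j$ by these limits changes their action on $\varphi_f$ by at most $C\delta\|\varphi_f\|_1+o(1)$. Thus any form inequality $\sum_jc_jZ_j^0\ge-C(\tH^0-x_2^0)^2$ implies that $\sum_jc_j\mu_j\ge-C'\delta\mu_1$ within distance $\delta$ of $x^0$, with $C'$ independent of $\delta$.

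Apply this to (\ref{speed}) and (\ref{form}), at every point and with $\delta$ arbitrarily small. It follows that $\mu_j=v_j\mu_1$ for $j=2,3$, where $(v_2,v_3)$ is an allowed velocity $\mu_1$-almost everywhere. By (\ref{lead}) and (\ref{mono}),
\[
\lim\Big\langle\varphi,\frac ih[\K,\Op(a)]\varphi\Big\rangle=\int(\partial_1a+v_2\partial_2a+v_3\partial_3a)\,d\mu_1\ge0 .
\]
Together with (\ref{pos}), this contradicts (\ref{zero}). \hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{freeze}}

\medskip
Let $v$ and $v'$ be columns of $Q_0V\Phi$ or $\dot\Phi$. Put $j(s,\eps,g;u)=\langle v'(s),y(u)\rangle$, where $y$ solves (\ref{ret}) with $s_0=s-\eps u$. The entries of $k(s/\eps,u)$ are linear combinations of such functions, with coefficients of size $g^2$, $g\eps$ and $\eps^2$. The entries of $k_0(s,u)$ are the same combinations of $j(s,0,g;u)$. So it suffices to show that $j$ and its first derivatives in $s$, $\eps$ and $g$ are $O(\jb u^{-n})$ for $\eps u\le\ell$ and small $\kappa$.

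By Proposition \ref{decay}, and by continuity at $\eps=0$, we have $|j|\le C\jb u^{-2n'}$ in this region, for any given $n'\ge1$. By Lemma \ref{reg}, the second derivatives are $O(\jb u^{m_0})$ for a fixed $m_0$. On an interval of length $\delta$ one has
\[
\sup|f'|\le2\delta^{-1}\sup|f|+\delta\sup|f''| .
\]
Each of the three variables ranges over an interval of length at least $c\jb u^{-1}$. Taking $\delta=c\jb u^{-n'}$ bounds the first derivatives by $C\jb u^{m_0-n'}$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{division}}

\medskip
Let $R=\jb u$. For $y\in[1/R,2/R]$, let $d(y,\Lambda)$ be the minimum over $|\Im z|=y$ of the smallest singular value of $z-\Lambda$. This function is bounded, and Lipschitz in $\Lambda$ with constant one. When $d>0$, let $\Pi_0$, $\Pi_+$ and $\Pi_-$ be the Riesz projections of $\Lambda$ for the regions $|\Im z|<y$, $\Im z>y$ and $\Im z<-y$. Put
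\begin{align*}
M_y&=e^{iu\Lambda}\Pi_0,\\
D_y(x)&=ie^{i(u-x)\Lambda}\big[(1_{x<u}-1_{x<0})\Pi_0+1_{x<u}\Pi_+-1_{x>u}\Pi_-\big].
\end{align*}
Computing the jumps at $0$ and $u$ gives $i\partial_xD_y-D_y\Lambda=\delta_u-M_y\delta_0$.

The lines $\Im z=\pm y$ cut a fixed large disc into three parts. Cauchy's formula on their boundaries gives
\[
\|M_y\|\le C/d,\qquad\|\nabla_\Lambda M_y\|\le C/d^2,\qquad\|D_y(x)\|\le Cd^{-1}e^{-|x|/R}.
\]
Hence $d^2M_y$, extended by zero where $d=0$, is uniformly bounded and uniformly Lipschitz in $\Lambda$.

For at least half of the values of $y$, both lines are at distance at least $1/(4NR)$ from the spectrum of $\Lambda$. For these $y$, Cramer's rule gives $d\ge cR^{-N}$. So $Z=\int d^2\,dy\ge cR^{-2N-1}$. The averages
\[
M=Z^{-1}\int d^2M_y\,dy,\qquad D=Z^{-1}\int d^2D_y\,dy
\]
therefore satisfy (ii) and (iii). If $\Lambda=\Lambda^*$, then $\Pi_0=1$ for every $y$, which gives (i). \hfill$\Box$

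\end{document}
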